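\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{choices}[theorem]{Choices and Notations}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\FL}{\mathcal{FL}_0}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\gap}{\hat\delta}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ran}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Maslov index via one path of unitary matrices]
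{The Maslov index in symplectic Banach spaces via one path of unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study curves of Fredholm pairs of Lagrangian subspaces of index $0$ in a
Banach bundle with varying weak symplectic forms. B.~Boo{\ss}-Bavnbek and
C.~Zhu defined the Maslov index of such a curve as a sum of local,
finite-dimensional Maslov indices. We give a short, self-contained proof of
their Main Theorem: the sum is independent of all choices and has the usual
properties. An explicit formula attaches a unitary matrix to a pair and to
finitely many vectors that span the space modulo the sum of the pair. One
system of vectors serves along the whole curve, and the Maslov index is the
winding number of the resulting path of matrices.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The Maslov index for weak symplectic forms}
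Since V.I.~Arnol'd \cite{Ar}, the Maslov index has been understood as a winding
number. In a strong symplectic Hilbert space, Lagrangian subspaces are graphs
of unitary operators with respect to a symplectic splitting, and the index
counts eigenvalues passing through a point of the circle; see
B.~Boo{\ss}-Bavnbek and K.~Furutani \cite{BF98}. B.~Boo{\ss}-Bavnbek and C.~Zhu
extended that construction in \cite{BZ13} to weak symplectic Banach spaces with
a continuously varying splitting.

In general there is no splitting. In their Memoir \cite{BZ}, these authors
therefore cut the curve into short segments, reduce each segment to finite
dimensions, and add up the classical indices. Their Main Theorem
\cite[Theorem 3.1.5]{BZ} says that the result is well defined and has seven
basic properties. The proof compares different local reductions. It uses the
transitivity of symplectic reduction, an invariance theorem for reductions in
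Hilbert space, a two-parameter deformation argument, and estimates for the gap
and the minimum gap of subspaces
\cite[Lemma 1.4.3, Proposition 2.3.3, Lemma 3.1.7, Appendix A]{BZ}. The
properties themselves are imported from the theory of spectral flow. We know of
no other proof in this generality.

\subsection*{A unitary matrix without a splitting}
Let $(\la,\mu)$ be a Fredholm pair of Lagrangians of index $0$ in $(X,\w)$, and
let $v_1,\dots,v_n$ span $X$ modulo $\la+\mu$. For each solution of
\[
x-y=\sum_j a_jv_j,\qquad x\in\la,\ y\in\mu,\ a\in\CC^n,
\]
put $b_j:=\w(x+y,v_j)$. A few lines of linear algebra show that
\[
S\colon\ b-ia\ \longmapsto\ b+ia
\]
is a unitary $n\times n$ matrix with $\ker(S-I)\cong\la\cap\mu$.

The vectors $v_j$ need not be independent, isotropic, or transversal to
anything, and some of them may vanish. So they can be chosen along a whole
curve, or a whole homotopy, by a partition of unity, and any two choices can be
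joined by a linear homotopy. Consequently the winding number of $S$ is an
invariant of the curve, and its properties can be read off from the formula.
The matrix $S$ is unchanged by the reductions used in \cite{BZ}, and in finite
dimensions a suitable choice of the $v_j$ turns it into the classical unitary
matrix of the pair. Hence every sum in the definition of \cite{BZ} equals this
winding number, and two reductions never have to be compared.

\subsection*{Structure of presentation}
Section~\ref{s:algebra} contains the linear algebra. Section~\ref{s:finite}
treats winding numbers and the finite-dimensional Maslov index. In
Section~\ref{s:bundles} we state and prove the Main Theorem.
Appendix~\ref{s:appendix} proves the one perturbation lemma that we need. No
result of \cite{BZ} or \cite{BZ13} is used. Beyond linear algebra and elementary
topology, we rely only on the Open Mapping Theorem and on the continuous
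enumeration of the eigenvalues of a path of matrices.

\subsection*{Relation to previous results}
Theorem~\ref{t:main} and the definition behind it are due to Boo{\ss}-Bavnbek and
Zhu. Except for its last assertion, Lemma~\ref{l:decomposition} condenses parts
of their Propositions 1.3.3 and 1.4.10; we need it only to give their definition
a meaning. The list of properties goes back to S.E.~Cappell, R.~Lee and
E.Y.~Miller \cite{CLM}.

Removing the cokernels of a compact family by finitely many vectors is the
device of the Atiyah--J\"anich index bundle \cite[Appendix]{At}. Bordering a
Fredholm operator by finite-rank maps is the method of Grushin problems, see
J.~Sj\"ostrand and M.~Zworski \cite{SZ}. The passage from $(a,b)$ to $S$ is the
Cayley transform of a self-adjoint relation, familiar from the theory of Weyl
functions \cite{BHS}. For strong symplectic Hilbert spaces, reductions were
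studied by L.~Nicolaescu \cite{Ni}, in \cite{BF99}, by P.~Kirk and M.~Lesch
\cite[Section 6]{KL}, and by H.~Vit\'orio \cite{Vi}; D.~Cibotaru \cite{Ci}
combines them with the Cayley map to arrive in $U(n)$. Lemmata \ref{l:wind} and
\ref{l:perturb} are classical. What we add is the matrix $S$ for an arbitrary
spanning system in a weak symplectic space, and the proof built on it.

\section{The unitary matrix of a Fredholm pair}\label{s:algebra}

This section is purely algebraic. We construct the matrix in
Proposition~\ref{p:unitary} and show that symplectic reduction preserves it.

\subsection{Basic concepts and the construction}
A \emph{symplectic form} on a complex vector space $X$ is a non-degenerate
sesquilinear form $\w$, linear in the first variable, with
$\w(y,x)=-\overline{\w(x,y)}$. For a subspace $\la$ we write
$\la^\w:=\{y;\ \w(x,y)=0\text{ for all }x\in\la\}$. The subspace is
\emph{isotropic} if $\la\subset\la^\w$ and \emph{Lagrangian} if $\la=\la^\w$. Let
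$\FL(X,\w)$ be the set of \emph{Fredholm pairs of Lagrangians of index $0$},
that is, of pairs $(\la,\mu)$ of Lagrangians with
\[
\dim(\la\cap\mu)=\codim(\la+\mu)<\infty .
\]
If $\dim X<\infty$, the Lagrangians are the isotropic subspaces of dimension at
least (and then exactly) $\frac12\dim X$, and every pair of them lies in
$\FL(X,\w)$. On $\CC^n$ we use $\langle b,a\rangle=\sum b_j\overline{a_j}$.
Throughout this section, $(\la,\mu)\in\FL(X,\w)$.

\begin{definition}
(a) For a linear map $F\colon\CC^n\to X$, define $F^\sharp\colon X\to\CC^n$ by
$\langle F^\sharp x,a\rangle=\w(x,Fa)$.

(b) We call $F$ a \emph{supplement} of $(\la,\mu)$ if $X=\la+\mu+\ran F$. It need
not be injective. For a supplement we set
\begin{gather*}
E:=\{(x,y,a)\in\la\times\mu\times\CC^n;\ x-y=Fa\},\\
\Gamma_\pm\colon E\to\CC^n,\qquad \Gamma_\pm(x,y,a):=F^\sharp(x+y)\pm ia .
\end{gather*}
\end{definition}

\begin{proposition}[The unitary matrix]\label{p:unitary}
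The maps $\Gamma_\pm$ are isomorphisms, the matrix
\[
S_F=S_F(\la,\mu;\w):=\Gamma_+\Gamma_-^{-1}
\]
is unitary, and $\dim\ker(S_F-I)=\dim(\la\cap\mu)$.
\end{proposition}

\begin{proof}
The map $E\ni(x,y,a)\mapsto a$ has kernel $\{(x,x,0);\ x\in\la\cap\mu\}$. Its
image $F^{-1}(\la+\mu)$ has dimension $n-\codim(\la+\mu)$, because $F$ is a
supplement. Since the index is $0$, we get $\dim E=n$.

For $(x,y,a)\in E$ and $b:=F^\sharp(x+y)$, the number
\[
\langle b,a\rangle=\w(x+y,x-y)=\w(y,x)-\w(x,y)=-2\operatorname{Re}\w(x,y)
\]
is real. Hence
\begin{equation}\label{e:norm}
|b+ia|^2=|a|^2+|b|^2=|b-ia|^2 .
\end{equation}
If $a=b=0$, then $x=y$ annihilates $\la$, $\mu$ and $\ran F$, hence all of $X$,
and so $x=y=0$. Thus $\Gamma_\pm$ are injective, hence bijective, and $S_F$ is
unitary by \eqref{e:norm}. Finally, $\Gamma_+$ and $\Gamma_-$ agree exactly where
$a=0$.
\end{proof}

\begin{note}
If $X=\la\oplus\mu$ with projections $P_\la,P_\mu$, then $S_F=(H+i)(H-i)^{-1}$
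for the Hermitian matrix $H=F^\sharp(P_\la-P_\mu)F$. Unlike $H$, the matrix $S_F$
remains defined when $\la$ and $\mu$ intersect.
\end{note}

\subsection{Calculation rules}
Let also $(\la',\mu')\in\FL(X',\w')$. A \emph{reduction} of $(\la,\mu)$ to
$(\la',\mu')$ is a linear surjection $\pi\colon W\to X'$, where
$\la\subset W\subset X$, such that
\[
\pi^*\w'=\w|_W,\qquad \la'=\pi(\la),\qquad \mu'=\pi(\mu\cap W).
\]
Then $\ker\pi=W^\w$, so this is the usual symplectic reduction via $W$. For
$W=X$ it is a symplectic isomorphism. We write $(F,G)$ for the map
$(a,a')\mapsto Fa+Ga'$.

\begin{lemma}\label{l:rules}
Let $F$ be a supplement of $(\la,\mu)$.

\noindent{\rm(a)} We have $S_{(F,0)}=S_F\oplus(-I)$ and
$S_{(0,F)}=(-I)\oplus S_F$.

\noindent{\rm(b)} If $F'$ is a supplement of $(\la',\mu')$, then the direct sum of
the two pairs has the matrix $S_{F\oplus F'}=S_F\oplus S_{F'}$.

\noindent{\rm(c)} We have $S_F(\mu,\la;\w)=S_F(\la,\mu;\w)^{-1}$ and
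$S_F(\mu,\la;-\w)=S_F(\la,\mu;\w)$.

\noindent{\rm(d)} If $\pi\colon W\to X'$ is a reduction and $\ran F\subset W$, then
$\pi F$ is a supplement of $(\la',\mu')$, and $S_{\pi F}=S_F$.
\end{lemma}

\begin{proof}
(a) The additional coordinates of $a$ are arbitrary, and those of
$b=F^\sharp(x+y)$ vanish.

(b) The space $E$ and the maps $\Gamma_\pm$ are direct sums.

(c) Replace $(x,y,a)$ by $(y,x,-a)$. Then $(a,b)$ becomes $(-a,b)$ for the form
$\w$, and $(-a,-b)$ for the form $-\w$.

(d) Since $\la+\ran F\subset W$, we have $W=\la+(\mu\cap W)+\ran F$. So $\pi F$ is
a supplement. If $(x,y,a)\in E$, then $y=x-Fa\in W$. Hence $(\pi x,\pi y,a)$
solves the corresponding equation in $X'$, with the same $a$ and the same $b$.
\end{proof}

\subsection{The finite-dimensional reduction of Boo{\ss}-Bavnbek and Zhu}
Let $V\subset X_0\subset X$ be subspaces with $\dim V=k<\infty$ and
$\dim X_0=2k$. Fix an isomorphism $F\colon\CC^k\to V$, so that
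$\ker F^\sharp=V^\w$. Put $\la_1:=\la\cap V^\w$ and $\mu_1:=\mu\cap V^\w$, and
consider the condition
\begin{equation}\label{e:D}
X=X_0\oplus\la_1\oplus\mu_1=\la\oplus V\oplus\mu_1=\mu\oplus V\oplus\la_1 .
\end{equation}
When it holds, $P_0$ denotes the projection onto $X_0$ along $\la_1\oplus\mu_1$.

\begin{lemma}\label{l:decomposition}
{\rm(a)} If $X=V\oplus(\la+\mu)$ and $X_0=V\oplus(\la\cap\mu)$, then \eqref{e:D}
holds.

\noindent{\rm(b)} If \eqref{e:D} holds, then $F$ is a supplement and
$F^\sharp\la=F^\sharp\mu=\CC^k$.

\noindent{\rm(c)} If \eqref{e:D} holds, then
\[
\w_l(P_0w,P_0w'):=\w(w,w'),\qquad w,w'\in V+\la,
\]
defines a symplectic form on $X_0$ for which $P_0\la$ and $P_0\mu$ are
Lagrangian. Moreover, $S_F(P_0\la,P_0\mu;\w_l)=S_F(\la,\mu;\w)$.
\end{lemma}

\begin{proof}
(a) Put $\la_0:=\la\cap\mu$. We have $\la_0\cap V^\w=(\la+\mu+V)^\w=\{0\}$ and
$\codim V^\w\le k=\dim\la_0$. So $X=\la_0\oplus V^\w$. It follows that
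$\la=\la_0\oplus\la_1$, $\mu=\la_0\oplus\mu_1$ and $\la\cap\mu_1=\{0\}$. Hence
$X=V\oplus\la_0\oplus\la_1\oplus\mu_1$, which gives \eqref{e:D}.

(b) The first claim is clear. If $a\perp F^\sharp\la$, then
$Fa\in\la^\w\cap V=\la\cap V=\{0\}$. The same applies to $\mu$.

(c) Put $W:=V+\la$. From $X=W\oplus\mu_1$ and $P_0\mu_1=\{0\}$ we obtain
\[
P_0W=X_0,\qquad P_0\mu=P_0(\mu\cap W),\qquad W\cap\ker P_0=\la_1=W^\w .
\]
So $\w_l$ is well defined and non-degenerate, and $P_0\la$, $P_0\mu$ are
isotropic. Applying $P_0$ to \eqref{e:D} gives $X_0=V+P_0\la=V+P_0\mu$. Thus both
subspaces have dimension at least $k$ and are Lagrangian. Now $P_0|_W$ is a
reduction with $P_0F=F$, and Lemma~\ref{l:rules}.d applies.
\end{proof}

\begin{note}
Using $V+\mu$ in place of $V+\la$ gives a form $\w_r$. It equals $\w_l$: both
forms vanish on $P_0\la\times P_0\la$, both agree with $\w$ on $X_0\times V$
because $\ker P_0\subset V^\w$, and $X_0=V+P_0\la$.
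\end{note}

\section{Winding numbers and the finite-dimensional Maslov index}\label{s:finite}

We recall the classical index with the conventions of \cite[Section 2.2]{BZ} and
recognize its unitary matrix as one of the matrices $S_F$.

\subsection{Paths of unitary matrices}
Let $S\colon[s_0,s_1]\to U(n)$ be continuous, and put
$\nu(s):=\dim\ker(S(s)-I)$. The eigenvalues of a continuous matrix function on
an interval, repeated according to multiplicity, can be enumerated by continuous
functions \cite[Theorem II.5.2]{Ka}. We write them as $e^{2\pi i\theta_j(s)}$
with continuous real $\theta_1,\dots,\theta_n$, and set
\[
\wind_+S:=\sum_j\bigl(\lceil\theta_j(s_1)\rceil-\lceil\theta_j(s_0)\rceil\bigr),
\qquad
\wind_-S:=\sum_j\bigl(\lfloor\theta_j(s_1)\rfloor-\lfloor\theta_j(s_0)\rfloor\bigr).
\]

\begin{lemma}\label{l:wind}
{\rm(a)} The integers $\wind_\pm S$ do not depend on the $\theta_j$. They are
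additive under catenation and under direct sum.

\noindent{\rm(b)} They vanish if $\nu$ is constant.

\noindent{\rm(c)} They are invariant under homotopies during which $\nu(s_0)$ and
$\nu(s_1)$ stay constant.

\noindent{\rm(d)} We have $\wind_+(S^{-1})=-\wind_-S$ and
$\wind_+S-\wind_-S=\nu(s_0)-\nu(s_1)$.
\end{lemma}

\begin{proof}
(a) The function $2\pi\sum\theta_j$ is a continuous argument of $\det S$, so its
increment depends only on $S$. The numbers
$\sum(\lceil\theta_j(s)\rceil-\theta_j(s))$ and
$\sum(\lfloor\theta_j(s)\rfloor-\theta_j(s))$ depend only on the matrix $S(s)$.
This proves the independence. It also shows that, for a loop, $\wind_\pm S$ is
the degree of $\det S$. The additivity is clear.

(b) The indicator functions of the closed sets $\theta_j^{-1}(\ZZ)$ are upper
semi-continuous and have the constant sum $\nu$. So each of them is continuous,
hence constant. Thus each $\theta_j$ is a constant integer or avoids $\ZZ$.

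(c) On the boundary of the parameter rectangle, $\det S$ has degree $0$. The two
sides $s=s_0$ and $s=s_1$ contribute nothing by (b), and reversing a path changes
the sign of $\wind_\pm$.

(d) We have $\lceil-\theta\rceil=-\lfloor\theta\rfloor$, and
$\lceil\theta\rceil-\lfloor\theta\rfloor$ is $0$ on $\ZZ$ and $1$ elsewhere.
\end{proof}

\subsection{Unitary generators}
Let $\dim X=2n$, and let $(\la(s),\mu(s))$ be a continuous path of pairs of
Lagrangians for continuously varying symplectic forms $\w(s)$. Take a continuous
$\w(s)$-orthogonal splitting $X=X^-(s)\oplus X^+(s)$ such that $-i\w(s)$ is
negative definite on $X^-(s)$ and positive definite on $X^+(s)$. The spectral
subspaces of $-i\w(s)$ with respect to an inner product will do. A Lagrangian has
dimension $n$ and meets $X^\pm$ trivially. So $\dim X^\pm=n$, and $\la,\mu$ are
the graphs of isomorphisms $U_\la,U_\mu\colon X^-\to X^+$. Choose a continuous
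frame $F(s)\colon\CC^n\to X^+(s)$ that is orthonormal for $-i\w(s)$. The
\emph{finite-dimensional Maslov indices} are
\begin{equation}\label{e:fin}
\Mas^{\mathrm{fin}}_\pm\{\la,\mu;\w\}:=\wind_\pm\bigl(F^{-1}U_\la U_\mu^{-1}F\bigr).
\end{equation}
We assume nothing about them, not even independence of the splitting.

\begin{lemma}\label{l:generators}
The frame $F$ is a supplement, and $S_F=F^{-1}U_\la U_\mu^{-1}F$.
\end{lemma}

\begin{proof}
We have $X=\la+X^+$, $F^\sharp=0$ on $X^-$, and $F^\sharp=iF^{-1}$ on $X^+$. The
elements of $E$ are
\[
e=\bigl(u+U_\la u,\ u+U_\mu u,\ F^{-1}(U_\la-U_\mu)u\bigr),\qquad u\in X^- .
\]
Hence $\Gamma_+e=2iF^{-1}U_\la u$ and $\Gamma_-e=2iF^{-1}U_\mu u$.
\end{proof}

\section{The Maslov index in symplectic Banach bundles}\label{s:bundles}

\subsection{The definition by reduction and the Main Theorem}
Banach bundles are locally trivial, with norm-continuous transition maps.
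Continuity is tested in local frames: in norm for forms and operators, and in the
gap $\gap$ for closed subspaces (see Appendix~\ref{s:appendix}). A \emph{family}
over a compact metric space $B$ consists of a Banach bundle $\XX\to B$ with
fibres $X(s)$, continuously varying bounded symplectic forms $\w(s)$, and
continuously varying pairs $(\la(s),\mu(s))\in\FL(X(s),\w(s))$. The forms may be
weak. Lagrangians are closed, since they are annihilators. We write
$\kappa(s):=\dim(\la(s)\cap\mu(s))$. A family over a compact interval is called a
\emph{curve}.

\begin{ass}\label{a:curve}
We are given a curve $(\XX,\w,\la,\mu)$ over $[0,1]$.
\end{ass}

The following choices and definition are those of
\cite[3.1.3 and 3.1.4]{BZ}.

\begin{choices}\label{c:choices}
For each $t\in[0,1]$, choose a complement $V(t)$ of $\la(t)+\mu(t)$, an interval
$I_t=(t-\delta(t),t+\delta(t))\cap[0,1]$ with $\delta(t)>0$, and a local frame
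$L(t,s)\colon X(t)\to X(s)$, $s\in I_t$. By means of this frame, regard $\w(s)$,
$\la(s)$, $\mu(s)$ as data on $X(t)$. It is required that they satisfy
\eqref{e:D} for all $s\in I_t$, with the fixed subspaces
\[
V:=V(t),\qquad X_0:=V(t)\oplus(\la(t)\cap\mu(t)).
\]
Denote the resulting projections and forms by $P_0(t,s)$ and $\w_l(t,s)$. (The
further requirement $X=V+\la+\mu=V^\w+\la$ of \cite{BZ} then holds by
Lemma~\ref{l:decomposition}.b.) Finally, choose a partition
$0=s_0<\dots<s_N=1$ and points $t_j$ with $[s_{j-1},s_j]\subset I_{t_j}$.
\end{choices}

\begin{definition}[Boo{\ss}-Bavnbek and Zhu]\label{d:mas}
The \emph{Maslov indices} $\Mas_\pm\{\la,\mu\}=\Mas_\pm\{\la,\mu;\w\}$ of the
curve are the sums
\begin{equation}\label{e:sum}
\sum_{j=1}^N\Mas^{\mathrm{fin}}_\pm
\bigl\{P_0(t_j,s)\la(s),\,P_0(t_j,s)\mu(s);\,\w_l(t_j,s)\bigr\}_{s\in[s_{j-1},s_j]} .
\end{equation}
\end{definition}

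\begin{theorem}[Main Theorem]\label{t:main}
Under Assumption~\ref{a:curve}, the Choices~\ref{c:choices} can be made, and the
sums \eqref{e:sum} are defined and independent of all choices. In fact,
continuous supplements $F(s)\colon\CC^n\to X(s)$, $s\in[0,1]$, exist, and for
each of them
\begin{equation}\label{e:main}
\Mas_\pm\{\la,\mu\}=\wind_\pm S_F .
\end{equation}
The indices have the following properties.

\noindent{\rm(a)} \emph{Homotopy.} In a family over $[0,1]^2\ni(s,r)$ with
$\kappa(0,r)$ and $\kappa(1,r)$ independent of $r$, the curves $r=0$ and $r=1$
have the same indices. This includes homotopies with fixed endpoints, and hence
re-parametrizations.

\noindent{\rm(b)} \emph{Catenation.} For $c\in[0,1]$, the index over $[0,1]$ is
the sum of the indices over $[0,c]$ and $[c,1]$.

\noindent{\rm(c)} \emph{Direct sum.} For a second curve $(\XX',\w',\la',\mu')$,
\[
\Mas_\pm\{\la\oplus\la',\mu\oplus\mu';\w\oplus\w'\}
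=\Mas_\pm\{\la,\mu;\w\}+\Mas_\pm\{\la',\mu';\w'\}.
\]

\noindent{\rm(d)} \emph{Naturality.} If $L\colon\XX\to\XX'$ is an isomorphism of
Banach bundles with $L^*\w'=\w$, then
$\Mas_\pm\{L\la,L\mu;\w'\}=\Mas_\pm\{\la,\mu;\w\}$.

\noindent{\rm(e)} \emph{Vanishing.} If $\kappa$ is constant, then
$\Mas_\pm\{\la,\mu\}=0$.

\noindent{\rm(f)} \emph{Flipping.} We have
$\Mas_\pm\{\mu,\la;-\w\}=\Mas_\pm\{\la,\mu;\w\}$ and
\[
\Mas_+\{\la,\mu\}+\Mas_+\{\mu,\la\}
=\Mas_+\{\la,\mu\}-\Mas_-\{\la,\mu\}=\kappa(0)-\kappa(1).
\]

\noindent{\rm(g)} \emph{Local range.} Let the fibres be identified with one Banach
space $X$. There is an $\e>0$, depending only on the data at $s=0$, such that
\[
0\le\Mas_+\{\la,\mu\}\le\kappa(0)-\kappa(1)
\]
whenever $\gap(\la(s),\la(0))$, $\gap(\mu(s),\mu(0))$ and $\|\w(s)-\w(0)\|$ are
less than $\e$ for all $s$.
\end{theorem}

\subsection{The winding number of a curve}
We first show that the right-hand side of \eqref{e:main} is an invariant of the
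curve. No reduction is involved in that.

\begin{lemma}[Continuity]\label{l:continuity}
Let $\w$ be a bounded symplectic form on a Banach space $X$, and let $F$ be a
supplement of $(\la,\mu)\in\FL(X,\w)$. Let
$(\w',\la',\mu',F')\to(\w,\la,\mu,F)$ with $(\la',\mu')\in\FL(X,\w')$. Then $F'$
is eventually a supplement of $(\la',\mu')$, and
$S':=S_{F'}(\la',\mu';\w')$ converges to $S:=S_F(\la,\mu;\w)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:perturb} to $T(x,y,a):=x-y-Fa$ and
$M:=\la\times\mu\times\CC^n\subset X\times X\times\CC^n$. Part (a) gives the first
claim. By part (b), each $e\in E$ is a limit of elements $e'\in E'$. Then
$\Gamma'_\pm e'\to\Gamma_\pm e$. Since $S'$ is unitary,
\[
|(S'-S)\Gamma_-e|\le|\Gamma_-e-\Gamma'_-e'|+|\Gamma'_+e'-\Gamma_+e|\to0 .
\]
As $\Gamma_-E=\CC^n$, the lemma follows.
\end{proof}

\begin{proposition}[Global supplements]\label{p:global}
{\rm(a)} Every family has a continuous supplement $F(s)\colon\CC^n\to X(s)$,
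$s\in B$. For each such $F$, the map $S_F\colon B\to U(n)$ is continuous.

\noindent{\rm(b)} For a curve, the integers $m_\pm\{\la,\mu\}:=\wind_\pm S_F$ do
not depend on $F$.
\end{proposition}

\begin{proof}
(a) A supplement at one point, kept constant in a local frame, is a supplement
nearby by Lemma~\ref{l:continuity}. Cover $B$ by finitely many open sets carrying
such supplements $F_1,\dots,F_q$, take a subordinate partition of unity
$\chi_1,\dots,\chi_q$, and put $F:=(\chi_1F_1,\dots,\chi_qF_q)$. The continuity of
$S_F$ is again Lemma~\ref{l:continuity}.

(b) Let $G$ be a second continuous supplement. Then $H_r:=((1-r)F,\,rG)$ is a
supplement for every $r\in[0,1]$. By Lemma~\ref{l:rules}.a, $S_{H_r}$ is a
homotopy from $S_F\oplus(-I)$ to $(-I)\oplus S_G$. By
Proposition~\ref{p:unitary}, $\dim\ker(S_{H_r}(s)-I)=\kappa(s)$ does not depend on
$r$. So $\wind_\pm S_F=\wind_\pm S_G$ by Lemma~\ref{l:wind}.
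\end{proof}

\subsection{Proof of the Main Theorem}
We check that Definition~\ref{d:mas} makes sense, identify it with $m_\pm$, and
read off the properties.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1. The choices exist, and the reduced data are continuous.}
Fix $t$, $V(t)$ and a local frame. In this frame $X$, $V$, $X_0$ are constant. Fix
an isomorphism $F\colon\CC^k\to V$. Suppose that \eqref{e:D} holds at a parameter
$\sigma$. By Lemma~\ref{l:decomposition}.b we may apply Lemma~\ref{l:perturb}.c
to $T=F^\sharp$ and $M=\la$ or $M=\mu$. So $\la_1$ and $\mu_1$ are continuous at
$\sigma$. By Corollary~\ref{c:sums}, \eqref{e:D} holds near $\sigma$, and all its
projections are continuous at $\sigma$.

Let $\Pi$ and $\Pi_V$ be the projections onto $\la\oplus V$ and onto $V$ in the
decomposition $X=\la\oplus V\oplus\mu_1$. Since $P_0\Pi=P_0$ and
$\la+\ker P_0=\la+\mu_1$, we have
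\[
\w_l=(\Pi^*\w)|_{X_0},\qquad P_0\la=X_0\cap\ker\Pi_V .
\]
Hence $\w_l$ is continuous at $\sigma$. So is $P_0\la$, by
Lemma~\ref{l:perturb}.c and $\Pi_VX_0=V$, and likewise $P_0\mu$. Together with
Lemma~\ref{l:decomposition}.c, this shows that all terms of \eqref{e:sum} are
defined, whatever choices were made.

If the frame is normalized by $L(t,t)=I$, then \eqref{e:D} holds at $\sigma=t$ by
Lemma~\ref{l:decomposition}.a, and hence on some $I_t$. The partition exists by
compactness.

\smallskip
\emph{Step 2. The sum equals $m_\pm$.}
Take any choices. On the segment $[s_{j-1},s_j]$ we have
\[
m_\pm\{\la,\mu\}=m_\pm\{P_0\la,P_0\mu\}
=\Mas^{\mathrm{fin}}_\pm\{P_0\la,P_0\mu;\w_l\}.
\]
Indeed, by Proposition~\ref{p:global}.b we may compute $m_\pm$ with any
supplement. The map $F$ of Step 1 gives the first equality, by
Lemma~\ref{l:decomposition}.c. The frame in \eqref{e:fin} gives the second, by
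Lemma~\ref{l:generators}. Since $m_\pm$ is additive under catenation, summing
over $j$ proves \eqref{e:main} and the independence of all choices.

\smallskip
\emph{Step 3. The properties.}
Recall that $\dim\ker(S_F(s)-I)=\kappa(s)$. For (a), take one supplement over the
whole square and use Lemma~\ref{l:wind}.c. Properties (b) and (c) follow from
Lemmata \ref{l:wind}.a and \ref{l:rules}.b. Property (d) is Lemma~\ref{l:rules}.d
with $W=X$ and $\pi=L$. Property (e) is Lemma~\ref{l:wind}.b, and (f) follows from
Lemmata \ref{l:rules}.c and \ref{l:wind}.d.

For (g), choose a supplement $F\colon\CC^{\kappa(0)}\to X$ at $s=0$. Then
$S_F(0)=I$. By Lemma~\ref{l:continuity}, for small $\e$ the constant map $F$ is a
supplement for all $s$, and $-1$ is never an eigenvalue of $S_F(s)$. So we can
take $\theta_j(0)=0$ and $|\theta_j(s)|<\frac12$. Then $\wind_+S_F$ is the number
of $j$ with $\theta_j(1)>0$, while exactly $\kappa(0)-\kappa(1)$ of the
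$\theta_j(1)$ are non-zero.
\end{proof}

\subsection{Invariance under general reductions}
The method also yields the index formula of \cite[Theorem 3.3.3.c]{BZ}. In this
complement we take it as a hypothesis that the reduced data form a curve.

\begin{corollary}
Let $(\XX,\w,\la,\mu)$ and $(\XX',\w',\la',\mu')$ be curves over $[0,1]$. Let
$\mathbb W$ be a Banach bundle with continuous bundle maps
$\mathbb W\hookrightarrow\XX$ and $\pi\colon\mathbb W\to\XX'$, such that each
$\pi(s)\colon W(s)\to X'(s)$ is a reduction. If $k:=\codim(W(s)+\mu(s))$ is
constant, then $\Mas_\pm\{\la,\mu\}=\Mas_\pm\{\la',\mu'\}$.
\end{corollary}

\begin{proof}
By catenation it suffices to work near a point $t$. The subspace
$\la+(\mu\cap W)=W\cap(\la+\mu)$ has finite codimension in $W$. So there are
continuous maps $F(s)\colon\CC^n\to W(s)$ and $G(s)\colon\CC^k\to X(s)$ with
$W=\la+(\mu\cap W)+\ran F$ and $X=W+\mu+\ran G$ at $t$. Then $\pi F$ and $(F,G)$
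are supplements at $t$, hence near $t$. There $G$ induces a surjection, and so an
isomorphism, $\CC^k\to X/(W+\mu)$. Thus $x-y=Fa+Ga'$ with $x\in\la$, $y\in\mu$
forces $a'=0$ and $y\in W$, and
\[
\Gamma_\pm(x,y,(a,0))=\bigl(\Gamma'_\pm(\pi x,\pi y,a),\ G^\sharp(x+y)\bigr).
\]
Therefore $S_{(F,G)}=S_{\pi F}\oplus I$, and \eqref{e:main} applies.
\end{proof}

\begin{note}
In \cite{BZ} the constant is $\dim(W^\w\cap\mu)$. That is the same number, because
$\w$ pairs $X/(\la+\mu)$ perfectly with $\la\cap\mu$, and $W^\w\cap\mu$ is the
annihilator of the image of $W$.
\end{note}

\appendix
\section{Perturbation of surjections on closed subspaces}\label{s:appendix}

The \emph{gap} $\gap(M,M')$ between closed subspaces of a Banach space is the
larger of $\sup\{\dist(u,M');\ u\in M,\ \|u\|\le1\}$ and the same quantity with
$M$ and $M'$ exchanged. Finite products carry the sum norm. Then the gap between
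two products is at most the largest gap between corresponding factors. The
following lemma belongs to the classical stability theory of
\cite[Chapter IV]{Ka}. We prove it by successive approximation.

\begin{lemma}\label{l:perturb}
Let $T\colon Y\to Z$ be a bounded operator between Banach spaces, and let
$M\subset Y$ be a closed subspace with $TM=Z$. There is a constant $C$ such that
the following holds for all bounded $T'\colon Y\to Z$ and closed subspaces
$M'\subset Y$ for which $\e:=\|T'-T\|+\gap(M',M)$ is small enough.

\noindent{\rm(a)} We have $T'M'=Z$.

\noindent{\rm(b)} For each $u\in M$ there is a $u'\in M'$ with $T'u'=Tu$ and
$\|u'-u\|\le C\e\|u\|$. The same holds with $(T,M)$ and $(T',M')$ exchanged.

\noindent{\rm(c)} We have $\gap(M'\cap\ker T',\,M\cap\ker T)\le C\e$.
\end{lemma}

\begin{proof}
We may assume $0<\e\le\frac12$. Put $K:=2\|T\|+2$. For each $u\in M$ there is a
$\tilde u\in M'$ with
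\begin{equation}\label{e:approx}
\|\tilde u-u\|\le2\e\|u\|,\qquad\text{and hence}\qquad
\|T'\tilde u-Tu\|\le K\e\|u\| .
\end{equation}
This remains true with the roles exchanged.

(a) By the Open Mapping Theorem there is a $c$ such that every $z\in Z$ equals
$Tu$ for some $u\in M$ with $\|u\|\le c\|z\|$. If $cK\e\le\frac12$, then
$\|\tilde u\|\le2c\|z\|$ and $\|z-T'\tilde u\|\le\frac12\|z\|$. Repeat this with
the remainder and sum the geometric series. We find that $z$ has a
$T'$-preimage in $M'$ of norm at most $4c\|z\|$.

(b) Add such a preimage of $Tu-T'\tilde u$ to the vector $\tilde u$ of
\eqref{e:approx}. This gives $u'$, with $C:=2+4cK$. The same argument works in the
opposite direction.

(c) Apply (b) to the elements of the two kernels.
\end{proof}

\begin{corollary}\label{c:sums}
Let a Banach space $X=M_1\oplus\dots\oplus M_q$ be a direct sum of closed
subspaces, and let $M_j'\to M_j$ in the gap. Then eventually
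$X=M_1'\oplus\dots\oplus M_q'$, and the projections onto the summands converge in
norm.
\end{corollary}

\begin{proof}
Apply the lemma to the sum map $T=T'\colon X^q\to X$, with $M=\prod M_j$ and
$M'=\prod M_j'$. By (a), $T|_{M'}$ is surjective. By (c) it is injective, since a
non-zero subspace has gap $1$ from $\{0\}$. By (b), its inverse converges in norm
to the inverse of $T|_M$.
\end{proof}

\end{document}
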